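\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{thm:main} (Rephrased)}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\nil}{\varnothing}
\newcommand{\bdd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\netext}{\operatorname{netext}}
\newcommand{\netchi}{\operatorname{net}\chi}

\begin{document}

\title[Prescribing thin spheres]{Prescribing thin spheres in (3-manifold, graph) pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a graph in a compact, orientable 3--manifold $M$, and let $S$ be a union of disjoint essential spheres, each meeting $T$ at most three times. We show that every bridge surface for $(M,T)$ can be converted, without increasing its complexity, into c-strongly irreducible thick surfaces and c-essential thin surfaces, with $S$ among the thin surfaces. No hypothesis is placed on $M$ or $T$. The conclusion fails for four-punctured spheres and for tori. This strengthens theorems of Taylor and Tomova, which exclude once-punctured spheres and do not allow the thin spheres to be chosen.
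\end{abstract}
\maketitle

\section{Introduction}

Thin position was introduced for knots in $S^3$ by Gabai \cite{G}. Building on work of Casson and Gordon \cite{CG}, Scharlemann and Thompson \cite{ST1} showed that a Heegaard surface can be untelescoped into incompressible ``thin'' surfaces and strongly irreducible ``thick'' surfaces. Hayashi and Shimokawa \cite{HS} carried this over to bridge surfaces for 1--manifolds in 3--manifolds, and Tomova \cite{To} allowed the untelescoping disks to meet a link once.

Taylor and Tomova \cite[Theorem 9.3]{TT2} treated a graph $T$ in a 3--manifold $M$ with boundary. They assume that $M-T$ is irreducible, that no sphere meets $T$ exactly once, and that the position of $T$ satisfies several further conditions. They then thin a multiple bridge surface until either the thin surfaces are c-essential and the thick surfaces are c-strongly irreducible, or a generalized stabilization, a perturbation or a removable path appears.

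The strongest later result we know is the Main Theorem of \cite{TT3}. It admits more compressionbodies and turns the degenerate outcomes into simplifying moves. It assumes only that no sphere meets $T$ once and that every sphere in $\bdd M$ meets $T$ at least three times. It also shows that if there is an essential sphere with at most three punctures, then \emph{some} thin surface is such a sphere. This fact underlies the additivity theorems of \cite{TT4,Ta1}. In all of these results it is the thinning process that selects the spheres.

When $T=\nil$, the spheres can be selected in advance. Scharlemann's Strong Haken Theorem \cite{Sc} says that a Heegaard surface can be isotoped to meet each of a given collection of disjoint essential spheres in one circle. Other proofs were found by Hensel and Schultens \cite{HeS} and by Taylor \cite{Ta2}. In the presence of a graph, even Haken's original lemma fails \cite{Ta1}. We show that the thin position form of the Strong Haken Theorem nevertheless holds for every pair $(M,T)$. We prove

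\begin{mainthm}
Let $T$ be any properly embedded graph in a compact, orientable $3$--manifold $M$, and let $\mc K$ be a multiple bridge surface for $(M,T)$. Let $S$ be any union of disjoint essential spheres, each meeting $T$ at most three times. Then $\mc K$ can be converted into a multiple bridge surface $\mc H$ for $(M,T)$, of no greater complexity, such that:
\begin{itemize}
\item every component of $S$ is a thin surface of $\mc H$;
\item every thin surface is c-essential;
\item every thick surface is c-strongly irreducible in the complement of the thin surfaces.
\end{itemize}
\end{mainthm}

In particular, $S$ consists of thin surfaces in some multiple bridge surface of least complexity. The range of the theorem is optimal: the surfaces it covers are exactly those with $4\cdot\text{genus}+\text{punctures}\le 3$, and it fails for both types of surface where this number is $4$ (Proposition \ref{prop:sharp}). Corollary \ref{cor:degenerate} gives a version in the form of \cite[Theorem 9.3]{TT2}, with no removable path alternative. Corollary \ref{cor:add} extends the additivity of net extent \cite{TT4} from some prime factorization to every factorization, with non-separating twice-punctured spheres allowed.

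The conversion uses untelescoping, consolidation, the deletion of trivial regions, and two moves that preserve complexity. Some move of the last kind is unavoidable. A sum of three nontrivial knots has infinitely many isotopy classes of summing spheres, while $\mc K$ may admit no simplifying move at all.

Two features of the statement should be noted. First, if some edges of $T$ meet once-punctured spheres, the moves are made with those edges erased, and the edges are restored at the end. No edge is erased in any case covered by \cite{TT2,TT3}. Second, we define strong irreducibility using c-disks, as in \cite{TT2}, and not the more general sc-disks of \cite{TT3}. An unpunctured thin sphere, or a twice-punctured one joined to a thick surface by an arc of $T$, generally produces an sc-disk with arbitrarily small boundary, so the narrower class is the appropriate one here.

Several ideas in the proof come from earlier work. The name and idea of \emph{juggling} are due to Taylor \cite{Ta2}, for $T=\nil$. Passing between sphere systems by surgery follows Hensel and Schultens \cite{HeS}. Section \ref{sec:haken} adapts the argument of Johnson recorded in \cite[Theorem 4.1]{TT2}. The main new point is that twice-punctured spheres can also be juggled, at no cost, provided that each juggle leaves a small extra block behind.

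\section{Definitions}

\subsection{Surfaces in $(M,T)$}
Let $M$ be a compact, connected, orientable 3--manifold and $T$ a properly embedded graph, possibly empty. We remove a neighborhood of each interior vertex, so that vertices become spheres in $\bdd M$ and $T$ becomes a 1--manifold. Its components are called \emph{edges}. A submanifold $X$ stands for the pair $(X,X\cap T)$. Surfaces are orientable and transverse to $T$, and homeomorphisms and isotopies are those of pairs. The points of $F\cap T$ are the \emph{punctures} of $F$.

As in \cite{TT2}, the \emph{complexity} of a closed connected surface is $c(F)=4g(F)+|F\cap T|$. A \emph{system} is a finite union of disjoint spheres of complexity at most $3$ in the interior of $M$. A sphere is \emph{small} if it has zero or two punctures. A disk is \emph{simple} if it has at most one puncture. Every curve on a sphere of complexity at most $3$ bounds a simple disk in that sphere.

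A \emph{c-disk} for $F$ is a simple disk $D$ with $D\cap F=\bdd D$ such that $\bdd D$ bounds no disk in $F$ with at most $|D\cap T|$ punctures. It is a \emph{compressing disk} if it is unpunctured, and a \emph{cut disk} otherwise. The surface $F$ is \emph{incompressible} if it has no compressing disk.

A \emph{trivial ball} is a 3--ball that is disjoint from $T$ or meets it in one unknotted arc. A \emph{product} is $F\times I$, with $F$ closed and connected and $T$ vertical. A closed connected surface in the interior of $M$ is \emph{trivial} if it bounds a trivial ball or cobounds a product with a component of $\bdd M$. It is \emph{essential} if it is incompressible and not trivial, and \emph{c-essential} if it has no c-disk and is not trivial.

\subsection{Compressionbodies}
A \emph{trivial compressionbody} is a trivial ball $B$, with $\bdd_+B=\bdd B$, or a product, with $\bdd_+=F\times\{1\}$ and $\bdd_-=F\times\{0\}$. A \emph{compressionbody} $C$ is a connected pair obtained from disjoint trivial compressionbodies by attaching 1--handles to their positive boundaries, where each 1--handle misses $T$ or meets it in its core. The union of the negative boundaries is $\bdd_-C$, and $\bdd_+C=\bdd C-\bdd_-C$. These are the v.p.-compressionbodies of \cite{TT3}. They include the $\Gamma$-compressionbodies of \cite{TT2}.

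For a pair $N$, let $\wh N$ be the result of coning off every small sphere in $\bdd N$. We identify the complement of the cone points with the complement of those spheres in $N$. For a compressionbody $C$, we form $\wh C$ by coning only spheres of $\bdd_-C$.

\subsection{Multiple bridge surfaces}
A \emph{multiple bridge surface} is a closed surface $\mc H=\mc H^+\sqcup\mc H^-$ that cuts $M$ into compressionbodies, each labelled \emph{upper} or \emph{lower}, subject to the following conditions.
\begin{itemize}
\item The positive boundaries make up $\mc H^+$, and the negative boundaries make up $\mc H^-\cup\bdd M$. Components of $\mc H^+$ are \emph{thick} and components of $\mc H^-$ are \emph{thin}.
\item Each component of $\mc H$ has an upper compressionbody on one side and a lower one on the other. The union of the two that meet a thick surface is a \emph{block}.
\item The \emph{dual digraph} has no directed cycle. It has a vertex for each block and an edge for each thin surface, directed from the upper compressionbody adjacent to that surface to the lower one.
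\end{itemize}
These are the oriented multiple v.p.-bridge surfaces of \cite{TT3}. A connected one is a \emph{bridge surface}. A thick surface is \emph{c-strongly irreducible} if it does not have disjoint c-disks on opposite sides in its block. This holds in a block $N$ exactly when it holds in $\wh N$, since disks can be pushed off the cone points. A \emph{parallelism} is a compressionbody that is a product between a thick surface and a thin surface.

The \emph{complexity} $c(\mc H)$ is the list, in non-increasing order, of the numbers $c(H)$ for the thick surfaces $H$ with $c(H)\ge4$. Lists are compared lexicographically, and this is a well-ordering. Following \cite{TT4}, put $\ext(F)=(|F\cap T|-\chi(F))/2$ and
\[
\netchi(\mc H)=\chi(\mc H^-)-\chi(\mc H^+),\qquad \netext(\mc H)=\ext(\mc H^+)-\ext(\mc H^-).
\]

\subsection{Generalized stabilizations and perturbations}
These terms are those of \cite[Section 2.6]{TT2}, and are needed only for Corollary \ref{cor:degenerate}. A bridge surface is \emph{stabilized} if it has compressing disks on opposite sides whose boundaries cross once, and \emph{meridionally stabilized} if the same holds with one of them a cut disk. It is (\emph{meridionally}) \emph{boundary stabilized} if it is the amalgamation of a bridge surface with two copies of a boundary component tubed along a vertical arc (lying in $T$, in the meridional case). Each of these is a \emph{generalized stabilization}. It is \emph{perturbed} if it has bridge disks on opposite sides that meet in a single puncture.

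\section{Properties of compressionbodies}\label{sec:comp}

The following standard fact comes from Alexander's theorem and \cite[Corollary 3.2]{W2}, applied to the exterior of $T$.
\begin{itemize}
\item[(P)] A closed connected incompressible surface in a trivial compressionbody bounds a trivial ball or is parallel to the boundary. The boundary of a product has no c-disk.
\end{itemize}

\begin{lemma}\label{lem:basic}
Let $C$ be a compressionbody.
\begin{enumerate}
\item Erasing components of $T\cap C$ leaves a compressionbody.
\item Gluing the positive boundary of another compressionbody to a component of $\bdd_-C$ gives a compressionbody.
\item Suppose $\bdd_-C$ contains no once-punctured sphere. Then coning off a small sphere of $\bdd_-C$, or removing a neighborhood of an interior point, gives a compressionbody. Cutting along a c-disk for $\bdd_+C$ gives one or two compressionbodies.
\end{enumerate}
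\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), absorb the relevant product of $C$ into the other compressionbody, and isotope the feet of the 1--handles of $C$ off the other's 1--handles. Part (3) is \cite[Lemmas 3.4 and 3.5]{TT3}.
\end{proof}

\emph{From here to the end of Section \ref{sec:prescribe}, we assume that no sphere meets $T$ exactly once.} This property is inherited by submanifolds and survives coning. It implies that two simple disks which together form a sphere have equally many punctures. Thus the boundary of a c-disk for $F$ bounds no simple disk in $F$, and a surface of complexity at most $3$ has no c-disk.

Compressing $F$ along a c-disk gives components of complexity less than $c(F)$. Indeed, a non-separating compression removes one from the genus and adds at most two punctures. In the separating case, each side of the curve contributes at least $2$ to $c(F)$ and gains at most one puncture.

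\begin{defin}
Let $\bdd_0$ be a union of components of $\bdd N$, none of them small. An \emph{obstacle} for $(N,\bdd_0)$ is either a c-disk for $\bdd_0$, or a sphere of complexity at most $3$ that neither bounds a trivial ball nor is parallel to a component of $\bdd_0$.
\end{defin}

\begin{lemma}\label{lem:surgery}
Let $Q$ be an obstacle transverse to $\Sigma$. Here $\Sigma$ is either a closed surface in the interior of $N$, or a union of disjoint properly embedded simple disks missing $\bdd Q$. Then one of the following holds:
\begin{itemize}
\item there is an obstacle $Q'$ disjoint from $\Sigma$ with $\bdd Q'=\bdd Q$; or
\item $\Sigma$ is closed and some curve of $Q\cap\Sigma$ bounds a c-disk for $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
We induct on $|Q\cap\Sigma|$, which we may assume is positive. If no curve of $Q\cap\Sigma$ bounds a simple disk in $\Sigma$, then $\Sigma$ is closed, and an innermost simple disk of $Q$ is a c-disk for it.

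Otherwise let $E\subset\Sigma$ be an innermost simple disk, and let $D\subset Q$ be a simple disk with the same boundary. Surgery along $E$ gives a small sphere $Q_1$ isotopic to $D\cup E$, and a surface $Q_2$ isotopic to $(Q-D)\cup E$ with as many punctures as $Q$. Each meets $\Sigma$ in a proper subset of $Q\cap\Sigma$, so it suffices to find among them an obstacle with boundary $\bdd Q$.

If $Q$ is a disk, take $Q_2$. Suppose $Q$ is a sphere and $Q_1$ is not an obstacle. As $\bdd_0$ contains no small sphere, $D\cup E$ bounds a trivial ball $B$. By (P), $Q$ does not lie in $B$. Hence $B$ guides an isotopy from $Q$ to $Q_2$, and $Q_2$ is an obstacle.
\end{proof}

\begin{lemma}\label{lem:noholes}
Let $C$ be a compressionbody with no small sphere in $\bdd_-C$.
\begin{enumerate}
\item $(C,\bdd_-C)$ has no obstacle.
\item If $C$ is not trivial, then $\bdd_+C$ has a c-disk in $C$.
\item Each component $F$ of $\bdd_-C$ has $c(F)\le c(\bdd_+C)$, with equality only if $C$ is a product.
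\end{enumerate}
\end{lemma}
\begin{proof}
If there were an obstacle, Lemma \ref{lem:surgery} would give one missing the cocores of the 1--handles. It would lie in a trivial compressionbody, contrary to (P). This proves (1).

For (2), describe $C$ using as few 1--handles as possible. If the boundary of a cocore bounded a simple disk in $\bdd_+C$, then by (1) the cocore would cut off a trivial ball. Discarding this ball would give a description with fewer 1--handles. So every cocore is a c-disk. Part (3) follows by cutting along c-disks and inducting on $c(\bdd_+C)$.
\end{proof}

\section{Haken's lemma}\label{sec:haken}

\begin{thm}\label{thm:haken}
Suppose that $\bdd N$ contains no small sphere and that $H$ is a c-strongly irreducible bridge surface for $N$. Then every sphere of complexity at most $3$ in $N$ is trivial. If a component of $\bdd N$ has a c-disk, then it cobounds a product with $H$.
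\end{thm}
\begin{proof}
If one side of $H$ is a product, then $N$ is a compressionbody and Lemma \ref{lem:noholes}(1) gives the result. If one side is a trivial ball, then $H$ has no c-disk, so the other side is also a trivial ball by Lemma \ref{lem:noholes}(2). Then $N$ is $S^3$ with $T$ empty or an unknot, and the result is clear.

Otherwise $H$ has c-disks $D_-$ below it and $D_+$ above it. Suppose that $Q$ is an obstacle for $(N,\bdd N)$. A regular neighborhood of $D_\pm$ is a trivial ball, which an ambient isotopy can shrink to miss $Q$. Hence there is an isotopy $Q_t$ of $Q$, fixing its boundary, with $Q_0\cap D_-=\nil$ and $Q_1\cap D_+=\nil$. We may take it to be generic, so that there are finitely many critical times, all in $(0,1)$. At each of them, $Q_t$ passes through one non-degenerate tangency with $H$ or one puncture of $H$.

By Lemma \ref{lem:noholes}(1), no obstacle is disjoint from $H$. So by Lemma \ref{lem:surgery}, at each regular time some curve of $Q_t\cap H$ bounds a c-disk for $H$. By c-strong irreducibility, all such c-disks at a given time lie on one side of $H$. This side is the lower one at $t=0$ and the upper one at $t=1$, so it changes at some critical time $t$.

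The curves of intersection just before and just after $t$ are isotopic in $H-T$ to the intersections of $H$ with the two push-offs of $Q_t$. These two families are disjoint. We obtain disjoint c-disks on opposite sides of $H$, a contradiction.
\end{proof}

\section{Untelescoping, consolidation and juggling}

We now describe five moves on a multiple bridge surface $\mc H$. Each produces another multiple bridge surface.

\subsection{Untelescoping, consolidation and pruning}
Suppose a thick surface $H$ has disjoint c-disks $D_-$ below it and $D_+$ above it in its block. \emph{Untelescoping} replaces $H$ by the thick surfaces $H_\pm$ obtained by compressing along $D_\pm$, and the thin surface $F$ between them obtained by compressing along both disks. The regions below $H_-$ and above $H_+$ are compressionbodies by Lemma \ref{lem:basic}(3). The region between $F$ and $H_\pm$ is $F\times I$ with a 1--handle attached. All new edges of the dual digraph run from blocks of $H_-$ to blocks of $H_+$, so no directed cycle appears. Untelescoping strictly lowers $c(\mc H)$.

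\emph{Consolidation} deletes the two boundary surfaces of a parallelism. The three compressionbodies involved merge into one by Lemma \ref{lem:basic}(2). In the dual digraph this contracts an edge that is the only incoming edge at its head or the only outgoing edge at its tail, so no directed cycle appears.

Suppose a block $W$ is a trivial compressionbody with $\bdd_+W$ thin and $\bdd_-W\subset\bdd M$. \emph{Pruning} deletes $\bdd_+W$ and the thick surface in $W$. The adjacent compressionbody absorbs $W$ by Lemma \ref{lem:basic}(2). Consolidation and pruning make sense even if $M$ contains once-punctured spheres.

\subsection{Insertion}
Let $G$ be a sphere of complexity at most $3$ in the interior of a compressionbody $C$ of $\mc H$. By Lemma \ref{lem:noholes}(1), $G$ bounds a trivial ball in $\wh C$ or is parallel there to a component of $\bdd_-\wh C$. By Lemma \ref{lem:basic}(3), it therefore cuts $C$ into two compressionbodies, one of which, $W$, has $\bdd_+W=G$. \emph{Insertion} adds $G$ as a thin surface and a parallel copy of $G$ in $W$ as a thick surface. It is the inverse of a consolidation. In the dual digraph, some incoming (or outgoing) edges of one vertex are rerouted through a new vertex, which creates no directed cycle.

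\subsection{Juggling}
Let $C$ be a compressionbody of $\mc H$ and $P$ a small sphere of $\bdd_-C$, either thin or in $\bdd M$. Let $\alpha\subset C$ be an arc from $P$ to another component $\Sigma$ of $\bdd C$, with $\Sigma\subset\mc H$. We require $\alpha$ to be a component of $T\cap C$ if $P$ is twice-punctured, and to miss $T$ otherwise. Choose a collar $P\times[0,2]$ of $P=P\times\{0\}$ in $C$ in which $T$ and $\alpha$ are vertical. To \emph{juggle $P$ across $\Sigma$} is to make the following three changes.
\begin{itemize}
\item Replace $\Sigma$ by the surface obtained by tubing it to $P\times\{2\}$ along $\alpha$.
\item Add $P'=P\times\{1\}$ as a thin surface.
\item Add as a thick surface the small sphere $R$ obtained by tubing $P\times\{\frac13\}$ to $P\times\{\frac23\}$ along a vertical arc. This arc lies in $\alpha$, unless $\Sigma$ is thick and $P$ is twice-punctured, in which case it lies in the other strand of $T$.
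\end{itemize}
We call the new block $P\times[0,1]$ a \emph{flipper}. The sphere $P$ itself does not move.

The genus and the number of punctures of $\Sigma$ are unchanged. The compressionbody $C$ is replaced by a copy of $C$ with $P$ coned off. The compressionbody on the other side of $\Sigma$ is replaced by a copy of itself with a neighborhood of a point removed, the new boundary sphere being $P'$. Both are compressionbodies by Lemma \ref{lem:basic}(3).

The sphere $R$ bounds a trivial ball on one side. On the other side it bounds a compressionbody with negative boundary $P\cup P'$, to which we give the label of $C$. The flipper is then a source or a sink of the dual digraph, and every edge not incident to it was present before. So no directed cycle appears.

\begin{rmk}
Juggling is a form of untelescoping along disks with inessential boundary. Suppose $\Sigma$ is thick. Untelescope it along the frontier of a neighborhood of $\alpha\cup P$ and a boundary-parallel disk on the other side with slightly larger boundary. Two consolidations then give the surface described above. This explains the choice of tube for $R$, but we do not use it below.
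\end{rmk}

\subsection{Taut surfaces}
A \emph{thinning} of $\mc K$ is the result of a sequence of isotopies, untelescopings, consolidations, insertions and juggles. None of the five moves increases complexity. The four moves used in thinning leave $\netchi$ and $\netext$ unchanged, since in each the changes to $\mc H^+$ and to $\mc H^-$ cancel.

\begin{defin}
$\mc H$ is \emph{taut} if every thick surface is c-strongly irreducible, and no compressionbody $C$ of $\mc H$ has $\wh C$ a product between a thick surface and a thin surface of complexity at least $4$.
\end{defin}

\begin{lemma}\label{lem:taut}
Every multiple bridge surface has a taut thinning. Tautness is preserved by juggling, insertion, consolidation and pruning.
\end{lemma}
\begin{proof}
Take a thinning of least complexity. It cannot be untelescoped, so its thick surfaces are c-strongly irreducible. Suppose $\wh C$ is a product between a thick surface $H$ and a thin surface, with $c(H)\ge4$. Juggle the small spheres of $\bdd_-C$ across $H$ one at a time, treating those on each vertical arc in order of their distance from $H$. This turns $C$ into a parallelism. Consolidating it lowers the complexity, a contradiction.

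For the second statement, we check that each move changes the collection of coned-off blocks $\wh N$, with their thick surfaces, only harmlessly. Juggling and insertion preserve the existing ones up to homeomorphism, and add one whose thick surface has complexity at most $3$. Pruning removes one and preserves the others. In a taut surface, the thick boundary $H$ of a parallelism has $c(H)\le3$. By Lemma \ref{lem:noholes}(2), the other side of $H$ is trivial after coning, so consolidation also removes one coned-off block and preserves the others. None of these moves creates a thin surface of complexity at least $4$.
\end{proof}

\section{Prescribing thin spheres}\label{sec:prescribe}

The \emph{factors} of a system $\mc P$ are the pairs $\wh N$, where $N$ is a component of $M$ cut along $\mc P$. The system is \emph{complete} if every sphere of complexity at most $3$ in a factor is trivial in that factor.

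\begin{prop}\label{prop:complete}
If $\mc H$ is taut, then no thin surface has a c-disk in $M$, and the thin surfaces of complexity at most $3$ form a complete system.
\end{prop}
\begin{proof}
Suppose a thin surface $F$ has a c-disk. Apply Lemma \ref{lem:surgery} in $M$ cut along $F$, with $\Sigma$ the union of the other thin surfaces. In either outcome, some thin surface $F'$ has a c-disk inside a block $N$, and so $c(F')\ge4$. By Theorem \ref{thm:haken}, $F'$ cobounds a product in $\wh N$ with the thick surface. This contradicts tautness.

Now let $X$ be a factor of the system in the statement, and let $\Sigma$ be the union of the thin surfaces in its interior. These have complexity at least $4$, have no c-disks, and cut $X$ into coned-off blocks. If $X$ contained a nontrivial sphere of complexity at most $3$, Lemma \ref{lem:surgery} would give one disjoint from $\Sigma$. By Theorem \ref{thm:haken}, that sphere bounds a trivial ball or is parallel to a boundary component of its coned-off block. Such a component has complexity at most $3$, so it lies in $\bdd X$. Thus the sphere is trivial in $X$, a contradiction.
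\end{proof}

\begin{lemma}\label{lem:add}
Let $\mc P\subset\mc H^-$ be a complete system, and let $G$ be a sphere of complexity at most $3$ disjoint from $\mc P$. Then $\mc P\cup G$ is complete. Isotopies fixing $\mc P$, juggles and one insertion convert $\mc H$ into a multiple bridge surface in which all of $\mc P\cup G$ is thin.
\end{lemma}
\begin{proof}
Let $X$ be the factor containing $G$. In $X$, the sphere $G$ cuts off a trivial ball or a collar of a thrice-punctured boundary sphere. Call this region $W$. Adding $G$ to $\mc P$ replaces $X$ by a copy of $X$ together with $(S^3,\nil)$, $(S^3,\text{unknot})$ or $G\times I$. So $\mc P\cup G$ is complete by (P).

Let $J$ be the part of $\mc H$ in the interior of $X$. An ambient isotopy of $X$ shrinks $W$ until it misses $J$. Its inverse gives an isotopy $J_t$ with $J_0=J$ and $J_1\cap W=\nil$. We make it generic with respect to the cone points. Then $J_0$ and $J_1$ miss them, and $J_t$ crosses them finitely often, transversally and one at a time.

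Let $U$ be a union of small trivial balls about the cone points, disjoint from $G\cup J_0\cup J_1$. We may regard $J_t$ as a concatenation of steps of two kinds: isotopies supported outside $U$, and pushes of a simple disk of $J_t$ across one ball of $U$. A step of the first kind is an isotopy in $M$ fixing $\mc P$. A step of the second kind tubes a component of $J_t$ to the boundary of the ball along a short arc. This arc lies in $T$ if the cone point does, and misses $T$ otherwise.

That is exactly the change made to $\Sigma$ by a juggle, so we perform that juggle and place its flipper inside $U$. The first time a given cone point is crossed, we juggle the sphere it represents. At each later crossing, we juggle the outer sphere of the last flipper placed around that point.

At the end, $\mc P$ is still thin, and the part of $\mc H$ in the interior of $X$ consists of $J_1$ and spheres inside $U$. Hence $G$ is disjoint from $\mc H$, and an insertion makes it thin.
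\end{proof}

\begin{thm}\label{thm:prescribe}
Suppose that no sphere meets $T$ exactly once. Let $\mc K$ be a multiple bridge surface and $S$ any system, essential or not. Then $\mc K$ has a taut thinning $\mc H$ with $S\subset\mc H^-$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:taut} and Proposition \ref{prop:complete}, there is a taut thinning $\mc H$ together with a complete system $\mc P\subset\mc H^-$ transverse to $S$. We do not require $\mc P$ to contain every thin sphere. Choose $\mc H$ and $\mc P$ to minimize $|\mc P\cap S|$.

Suppose that $\mc P\cap S\ne\nil$. Let $D\subset S$ be an innermost simple disk, with $\bdd D$ on the component $P_0$ of $\mc P$. Let $E\subset P_0$ be a simple disk with the same boundary. Thickening $P_0\cup D$ on the side of $P_0$ that contains $D$ gives a region $Y$ bounded by $P_0$ and two further spheres. One of them, $P_1$, is a small sphere isotopic to $D\cup E$. The other, $P_2$, has as many punctures as $P_0$. Coning off $P_1$ turns $Y$ into a product between $P_0$ and $P_2$.

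By two applications of Lemma \ref{lem:add}, the system $\mc P\cup P_1\cup P_2$ is complete and is thin in a further thinning of $\mc H$. This thinning is taut by Lemma \ref{lem:taut}. Put
\[
\mc P'=(\mc P-P_0)\cup P_1\cup P_2 .
\]
Omitting $P_0$ attaches $Y$ to the piece on the other side of $P_0$. After coning, this adds a collar to that piece if $P_0$ is thrice-punctured, and fills $P_0$ with a trivial ball if $P_0$ is small. In both cases the factor is unchanged up to homeomorphism. So $\mc P'$ is a complete system of thin spheres, and $|\mc P'\cap S|=|\mc P\cap S|-1$. This contradicts minimality.

Hence $\mc P\cap S=\nil$. Apply Lemma \ref{lem:add} to the components of $S$ in turn.
\end{proof}

\section{Once-punctured spheres}

Now let $(M,T)$ be arbitrary. Let $T_0$ be the union of the edges that contain the puncture of some once-punctured sphere, and put $T^*=T-T_0$. By Lemma \ref{lem:basic}(1), a multiple bridge surface for $(M,T)$ is also one for $(M,T^*)$. In this section, punctures are counted with respect to $T$.

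\begin{lemma}\label{lem:bulb}
No sphere meets $T^*$ exactly once. Every system $S$ of incompressible spheres is contained in a system $S^+$ such that each edge of $T_0$ meets $S^+$, and only once-punctured components of $S^+$ meet $T_0$.
\end{lemma}
\begin{proof}
The meridians of $T_0$ are null-homotopic in $M-T$. If a sphere met $T^*$ exactly once, on an edge $f$, then the meridian of $f$ would be a product of conjugates of meridians of $T_0$, and so would be null-homotopic. Dehn's lemma would then give a once-punctured sphere through $f$, contrary to the definition of $T_0$.

If a sphere with two or three punctures meets $T_0$, then the loop around a puncture on $T_0$ is essential in the punctured sphere and null-homotopic in $M-T$. The sphere is then compressible by the loop theorem. So only once-punctured components of $S$ meet $T_0$.

Suppose an edge $e\subset T_0$ misses $S$. Choose a sphere $P$ meeting $T$ once, on $e$, that minimizes $|P\cap S|$. If $P$ meets a component $S_1$ of $S$, let $E\subset S_1$ be an innermost simple disk, chosen unpunctured if $S_1$ has at most one puncture. The curve $\bdd E$ bounds an unpunctured disk $D\subset P$. If $E$ were punctured, then $D\cup E$ would be a once-punctured sphere through an edge of $T^*$. So $E$ is unpunctured, and surgering $P$ along it contradicts minimality. Hence $P\cap S=\nil$. Add $P$ to $S$ and repeat.
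\end{proof}

\begin{prop}\label{prop:restore}
Let $\mc K$ be a multiple bridge surface for $(M,T)$ and $S$ a system of incompressible spheres. In $(M,T^*)$, $\mc K$ has a taut thinning $\mc H$ such that:
\begin{enumerate}
\item $S\subset\mc H^-$;
\item every component of $\mc H$ meeting $T_0$ is a once-punctured thin sphere;
\item $\mc H$ is a multiple bridge surface for $(M,T)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:prescribe} to $(M,T^*)$ and $S^+$, and make the resulting $\mc H$ transverse to $T_0$. The system $S^+$ cuts $T_0$ into arcs. Each such arc $\beta$ has an end on a once-punctured sphere $P\subset S^+$, and $P$ is an unpunctured thin sphere for $(M,T^*)$.

Follow $\beta$ from $P$. If its interior meets $\mc H$, let $\alpha$ be the subarc up to the first such point, which lies on a component $\Sigma\not\subset S^+$. Juggle $P$ across $\Sigma$ along $\alpha$. This removes the point from $\Sigma\cap T_0$. The new thick sphere misses $T_0$, since its tube follows $\alpha$. The new thin sphere $P'$ meets $T_0$ once. Continue along $\beta$ from $P'$, and then treat the other arcs in the same way. The result is taut and satisfies (1) and (2).

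It remains to show that each compressionbody $C$ of $\mc H$ in $(M,T^*)$ is still one when $T_0$ is restored. This is the light bulb trick. Every component $\beta_i$ of $T_0\cap C$ is an arc from a once-punctured sphere $P_i\subset\bdd_-C$ to another component of $\bdd_-C$. Let $W$ be a regular neighborhood of $\bdd_-C\cup\bigcup\beta_i$. It consists of products joined by 1--handles with cores in the $\beta_i$, so its components are compressionbodies in $(M,T)$.

Erase $T_0$ and cone off the spheres $P_i$. Then $C$ becomes a compressionbody by Lemma \ref{lem:basic}(3), and $W$ becomes a collar of its negative boundary. So the closure of $C-W$ is a compressionbody, and it misses $T_0$. Gluing $W$ back and applying Lemma \ref{lem:basic}(2) proves (3).
\end{proof}

\section{Thinning and essential surfaces}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $T$ be a properly embedded graph in a compact, orientable $3$--manifold $M$. Let $\mc K$ be a multiple bridge surface for $(M,T)$ and $S$ a system of essential spheres. Then there is a multiple bridge surface $\mc H$ for $(M,T)$ such that:
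\begin{enumerate}
\item $S\subset\mc H^-$;
\item every thin surface is c-essential;
\item every thick surface is c-strongly irreducible;
\item no thin surface outside $S$ bounds a parallelism;
\item $\mc H$ is obtained from $\mc K$ by thinning and pruning in $(M,T^*)$, and $c(\mc H)\le c(\mc K)$.
\end{enumerate}
If no sphere meets $T$ exactly once, then $T^*=T$.
\end{thm}
\begin{proof}
Begin with the surface from Proposition \ref{prop:restore}. Working in $(M,T)$, consolidate parallelisms whose thin boundary is not in $S$, and prune, for as long as either move is possible. Each move deletes components, so the process stops at some $\mc H$, which satisfies (4). Pruning deletes only trivial thin surfaces, so (1) holds.

Each of these moves is also a consolidation or a pruning in $(M,T^*)$. By Lemma \ref{lem:taut}, $\mc H$ is therefore taut in $(M,T^*)$. Its thick surfaces miss $T_0$, so its complexity is the same in both pairs. Erasing $T_0$ does not increase the complexity of $\mc K$. This proves (5).

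A once-punctured sphere has no c-disk. Every other component of $\mc H$ misses $T_0$, so a c-disk for it in $(M,T)$ is also a c-disk in $(M,T^*)$. Hence (3) holds, and by Proposition \ref{prop:complete} no thin surface has a c-disk.

Suppose finally that some thin surface is trivial. Among the trivial balls and boundary collars cut off by thin surfaces, choose $W$ containing the fewest components of $\mc H$. By (P), a thin surface in the interior of $W$ would cut off a smaller such region. So $W$ is a block and can be pruned, a contradiction. This proves (2).
\end{proof}

Pruning is the only move that can discard a stabilization or a perturbation. Omitting it gives a statement in the form of \cite[Theorem 9.3]{TT2}.

\begin{cor}\label{cor:degenerate}
Suppose that no sphere meets $T$ exactly once and that $\bdd M$ contains no small sphere. Let $\mc K$ and $S$ be as in Theorem \ref{thm:main}. Then $\mc K$ has a thinning $\mc H$ that satisfies (1), (3) and (4), and for which one of the following holds:
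\begin{itemize}
\item every thin surface is c-essential;
\item some thick surface contains a generalized stabilization in its block;
\item some thick surface is perturbed in its block.
\end{itemize}
\end{cor}

Under these hypotheses, our c-essential surfaces are $T$-c-essential in the sense of \cite{TT2}. Indeed, a surface that is boundary parallel in the exterior of $T$ is the positive boundary of a compressionbody $W$ with $\bdd_-W\subset\bdd M$. By Lemma \ref{lem:noholes}(2), it is trivial or has a c-disk.

\begin{proof}
Follow the proof of Theorem \ref{thm:main} without pruning. If some thin surface is trivial, we obtain a block $W$ that is a trivial compressionbody, with $F=\bdd_+W$ thin and not in $S$. Its thick surface $H$ is c-strongly irreducible and, by (4), is not parallel to $F$.

\textbf{Case 1:} $H$ meets every edge of $W$. We use the following classification: a bridge surface for a trivial compressionbody $W$ that meets every edge is parallel to $\bdd_+W$, stabilized, boundary stabilized or perturbed. For $T\cap W=\nil$, this is due to Waldhausen \cite{W1} and Scharlemann and Thompson \cite{ST2}. Otherwise it is \cite[Theorem 3.5]{TT2}, which rests on \cite{TT1}. That theorem applies because, after cancelling trivial balls against punctured 1--handles, each side of $H$ contains only simultaneously trivial bridge arcs and vertical arcs. Its remaining alternative, a removable path disjoint from $F$, cannot occur because every edge of $W$ meets $F$. The corollary follows in this case.

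\textbf{Case 2:} $H$ misses $k\ge1$ edges of $W$. These edges and $\bdd W$ lie on one side of $H$. Let $V$ be the complement of a regular neighborhood of their union. That side is obtained from such a neighborhood by adding trivial balls and 1--handles, so $H$ is a c-strongly irreducible bridge surface for $V$.

If $W$ is a ball, then $V$ is a solid torus. Otherwise $V=F'\times I$, where $F'$ is $F$ with $k$ once-punctured disks removed. Since $F$ is not small, there is a properly embedded arc $\gamma\subset F'-T$ that cuts off no unpunctured disk, and $\gamma\times I$ compresses $\bdd V$. In both cases $\bdd V$ is compressible, so Theorem \ref{thm:haken} shows that $H$ is parallel to $\bdd V$.

If $W$ is a ball, meridian disks of the edge and of $V$ show that $H$ is meridionally stabilized. If $W$ is a product and $k=1$, then $H$ is meridionally boundary stabilized. If $k\ge2$, choose $\gamma$ to join two components of $\bdd F'$. Then $\gamma\times I$ and a meridian disk of one of the corresponding edges show that $H$ is meridionally stabilized.
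\end{proof}

Let $\mc N(M,T)$ be the set of all pairs $(\netchi(\mc H),\netext(\mc H))$ arising from multiple bridge surfaces for $(M,T)$. The invariants $\netext_x$ of \cite{TT4} minimize the second coordinate subject to the first being at most $x$.

\begin{cor}\label{cor:add}
Suppose that no sphere meets $T$ exactly once. Let $S$ be any system whose thrice-punctured components separate $M$. Let $(M_1,T_1),\dots,(M_n,T_n)$ be obtained by cutting along $S$ and coning off the resulting spheres. Then
\[
\mc N(M,T)=\mc N(M_1,T_1)+\dots+\mc N(M_n,T_n)+(\chi(S),-\ext(S)).
\]
\end{cor}
\begin{proof}
Thinning preserves both coordinates. So by Theorem \ref{thm:prescribe}, each element of $\mc N(M,T)$ is realized with $S$ thin. Cutting along $S$ and coning gives the inclusion $\subset$.

Conversely, take a multiple bridge surface for each $(M_i,T_i)$, missing the cone points, and remove neighborhoods of those points. For each small sphere of $S$, join its two copies through one flipper if the adjacent compressionbodies have the same label, and through two flippers otherwise. The flippers are sources or sinks, so no directed cycle appears. Each contributes one thick and one thin small sphere, whose contributions cancel.

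The thrice-punctured spheres separate. We can therefore glue along them one at a time, interchanging ``upper'' and ``lower'' on one side when necessary. This gives the inclusion $\supset$.
\end{proof}

Finally, we show that the bound on the complexity of the components of $S$ cannot be raised.

\begin{prop}\label{prop:sharp}
Theorem \ref{thm:main} is false if $S$ is allowed to be a c-essential unpunctured torus or a c-essential four-punctured sphere.
\end{prop}
\begin{proof}
For the torus, let $M$ be the result of $0$--surgery on the figure-eight knot, with $T=\nil$. This is an irreducible torus bundle of Heegaard genus two. Let $K$ be a genus two Heegaard surface and $S$ a fiber. For the sphere, let $T\subset S^3$ be the Conway knot, which is prime and has bridge number three \cite{Mu}. Let $K$ be a six-punctured bridge sphere and $S$ an essential Conway sphere. The sphere $S$ has no cut disk, because every sphere in $S^3$ meets $T$ an even number of times.

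In both cases $K$ is c-strongly irreducible. Otherwise, untelescope it and pass to a taut thinning. In the first case the thick surfaces then have genus at most one, and in the second they are spheres with at most four punctures. By tautness and Lemma \ref{lem:noholes}(3), every thin surface has complexity less than $4$, and so is small. Thus $M$ is a connected sum of manifolds of Heegaard genus at most one, or $T$ is a connected sum of knots of bridge number at most two. Both are impossible.

Hence $K$ is taut. By Lemma \ref{lem:taut}, no sequence of moves starting from $K$ can contain an untelescoping. The other moves create only thin surfaces of complexity at most $3$, so $S$ never becomes thin.
\end{proof}

\begin{thebibliography}{TT4}

\bibitem[CG]{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987), 275--283.

\bibitem[G]{G} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.

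\bibitem[HS]{HS} C. Hayashi and K. Shimokawa, \emph{Thin position of a pair (3-manifold, 1-submanifold)}, Pacific J. Math. 197 (2001), 301--324.

\bibitem[HeS]{HeS} S. Hensel and J. Schultens, \emph{Strong Haken via sphere complexes}, arXiv:2102.09831.

\bibitem[Mu]{Mu} C. Musick, \emph{Minimal bridge projections for 11-crossing prime knots}, arXiv:1208.4233.

\bibitem[Sc]{Sc} M. Scharlemann, \emph{A strong Haken's theorem}, arXiv:2003.08523.

\bibitem[ST1]{ST1} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994), 231--238.

\bibitem[ST2]{ST2} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. 295 (1993), 549--564.

\bibitem[Ta1]{Ta1} S. Taylor, \emph{Equivariant Heegaard genus of reducible 3-manifolds}, arXiv:2006.07198.

\bibitem[Ta2]{Ta2} S. Taylor, \emph{Strong Haken via thin position}, arXiv:2402.14077.

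\bibitem[TT1]{TT1} S. Taylor and M. Tomova, \emph{Heegaard surfaces for certain graphs in compressionbodies}, Rev. Mat. Complut. 25 (2012).

\bibitem[TT2]{TT2} S. Taylor and M. Tomova, \emph{C-essential surfaces in (3-manifold, graph) pairs}, arXiv:0910.3251.

\bibitem[TT3]{TT3} S. Taylor and M. Tomova, \emph{Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. 18 (2018); arXiv:1606.03331.

\bibitem[TT4]{TT4} S. Taylor and M. Tomova, \emph{Additive invariants for knots, links and graphs in 3-manifolds}, Geom. Topol. 22 (2018); arXiv:1606.03408.

\bibitem[To]{To} M. Tomova, \emph{Thin position for knots in a 3-manifold}, arXiv:math/0609674.

\bibitem[W1]{W1} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968), 195--203.

\bibitem[W2]{W2} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

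\end{thebibliography}

\end{document}
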